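\documentclass[3p,times,nopreprintline]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{result}{Result}
\newtheorem*{lemma}{Lemma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rph}{r_{\mathrm{ph}}}
\newcommand{\rmb}{r_{\mathrm{mb}}}
\newcommand{\gin}{g_{\mathrm{in}}}
\newcommand{\gvac}{g_{\mathrm{vac}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{frontmatter}

\title{Shielded orbits: unlimited time dilation with bounded tides
around a black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orbits just outside the photon radius of a black hole are strongly time
dilated, but their tidal forces grow as the square of the time dilation
factor $\Gamma$. Reiss and Feng concluded that humans orbiting Sgr~A* are
limited to $\Gamma\sim10^2$, and they reached $\Gamma=10^4$ in permanent
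free fall only with a ring of nearly a million black holes. We show that
the tidal limit can be removed. We construct solutions of the full
Einstein equations, with matter obeying the dominant energy condition, in
which a thin tube surrounds the orbit. The circular geodesics in the
vacuum inside the tube are radially stable and have arbitrarily large
$\Gamma$, while both their tides and the mass of the tube are bounded
independently of $\Gamma$. Around a nonrotating hole the tube supports
itself, and its mass is within a factor of $12$ of the minimum for metrics
of Weyl's form. For the mass of Sgr~A* and an inner radius of
$20~\mathrm{m}$, the leading-order cost is $3\times10^{20}~\mathrm{kg}$,
or $2300$ years of the output of a Type~II civilization, and the tidal
acceleration across a human body is $2\times10^{-4}~\mathrm{m/s}^2$. We
obtain the same mass scaling for every subextremal Kerr black hole. A
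slowly varying tube takes a vessel from the marginally bound orbit to
arbitrarily large $\Gamma$ and back, with bounded tides and arbitrarily
small acceleration.
\end{abstract}

\end{frontmatter}

\section{Introduction}

How slowly can a human community age, relative to the rest of the galaxy,
if it has a permanent home and uses only known physics? Reiss and Feng
\cite{RF} gave a reason to ask: when the home civilization is as time
dilated as its travelers, a galactic voyage can end in a reunion. They
placed such a civilization on an unstable circular orbit near the photon
radius of a nonrotating black hole, and found that tides restrict the time
dilation factor at Sgr~A* to $\Gamma\sim10^2$. Galactic distances call for
$\Gamma\sim10^4$. For this they needed either vessels under continual
thrust, which attain that value only in mid-voyage, or a ring of about
$8\times10^5$ stellar black holes, assembled over two million years with a
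power approaching $10^{32}~\mathrm{W}$.

Other routes to large $\Gamma$ are also demanding. Thorne's stable orbit
with $\Gamma\approx6\times10^4$ needs a black hole whose spin is within a
part in $10^{14}$ of extremality \cite{Thorne}. Janca's charged shell
\cite{Janca} gives any $\Gamma$ with no tides, but a chamber of radius $h$
then has a mass close to $hc^2/G$.

One can instead try to cancel the tides. Forward \cite{Forward} and Gott
and Freedman \cite{Gott} did so with masses that accompany the passenger.
The density of such a compensator must be comparable to the tidal field
divided by $G$. Near a photon orbit it therefore grows as $\Gamma^2$, and
it is of order $10^{14}~\mathrm{kg/m}^3$ for $\Gamma=10^4$ at Sgr~A*.

In this article the compensating matter stays behind, as a tube laid along
the whole orbit. The motion of the vessel amplifies the field of the tube
by the same factor as the field of the black hole, so a tube of bounded
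density can cancel tides of any size. We prove that this works in the
nonlinear theory, throughout a cavity of finite width, with an added mass
that is proportional to the cross section of the cavity and bounded
uniformly in $\Gamma$.

Several ingredients are known. Boosts along special directions do not
amplify tides \cite{Mashhoon}. At a light ring in vacuum, the two squared
oscillation frequencies sum to zero \cite{Vieira} and are governed by one
component of the Weyl tensor \cite{Shipley}. Shoom \cite{Shoom} found that
a tuned external quadrupole makes both vanish on one circle. All circular
geodesics of a Levi-Civita cylinder have the same speed \cite{BSW}, and
cylindrical geometries have been joined to toroidal exteriors with the
help of electric fields \cite{JancaTorus}. To our knowledge, no earlier
construction combines unbounded $\Gamma$, bounded tides, and an
arbitrarily small added mass around a black hole of ordinary spin.

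We adopt the three constraints of \cite{RF} and strengthen the last:
\begin{itemize}
\item[1.] Passengers feel at most $10~\mathrm{m/s}^2$ of thrust, and at
most $1~\mathrm{m/s}^2$ of tidal acceleration across $2~\mathrm{m}$.
\item[2.] The Einstein equations hold.
\item[3.] All matter obeys the dominant energy condition.
\end{itemize}
Our method is to construct a metric and then prove that its stress--energy
tensor obeys constraint 3 (cf.\ \cite{Synge}). Local conservation follows
from the Bianchi identity. We do not specify a material, and vessels are
treated as test bodies.

We set $G=c=1$ except in numerical estimates. The black hole has mass $M$
and spin parameter $a$, with $|a|<M$, and $a<0$ describes retrograde
motion. We write $\Gamma=dt/d\tau$, where $t$ is time at infinity. Our
metrics are $C^1$ and piecewise smooth, so the density may jump at a
boundary but there are no surface layers. Constants implied by $O(h/M)$
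may depend on $a/M$ but never on $\Gamma$.

Section~\ref{sec:tides} isolates the cause of the large tides.
Sections~\ref{sec:static} and \ref{sec:kerr} treat nonrotating and
rotating black holes, and Section~\ref{sec:access} treats arrival and
departure. Section~\ref{sec:summary} discusses limitations. The proofs are
in \ref{sec:app}.

\section{Time dilation and tides on circular orbits}\label{sec:tides}

Let $\E_{\mu\nu}=R_{\mu\alpha\nu\beta}u^\alpha u^\beta$ be the tidal
tensor of an observer with four-velocity $u$. Free particles separated by
$X$ have relative acceleration $-\E X$. A circular equatorial geodesic of
the Kerr metric at Boyer--Lindquist radius $r$ has
\cite{BPT,Fishbone,Marck}
\begin{equation}\label{eq:kerr}
\Gamma_K(r)=\frac{r^{3/2}+a\sqrt M}{\sqrt{rD}},\qquad
\E=\frac{M}{r^3}\diag\left(1-\frac{3\Delta_K}{D},\
\frac{3\Delta_K}{D}-2,\ 1\right),
\end{equation}
where $\Delta_K=r^2-2Mr+a^2$ and $D=r^2-3Mr+2a\sqrt{Mr}$. The entries
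refer to the radial, vertical, and longitudinal directions. The function
$D$ vanishes at the photon radius $\rph$. At the marginally bound radius
$\rmb=(\sqrt M+\sqrt{M-a})^2$ one has $\Delta_K=2D$, so the entries are
$(-5,4,1)M/r^3$.

For $a=0$ we have $\rph=3M$, $\rmb=4M$, and
$\E=(M/r^3)\diag(-\Gamma^2-1,\Gamma^2,1)$. With the mass
$4.3\times10^6M_\odot$ of Sgr~A*, constraint 1 gives $\Gamma\lesssim78$,
which is the limit of \cite{RF}. A prograde orbit with $a=0.9M$ raises it
only to about $110$.

To see where the growth comes from, write a stationary axisymmetric vacuum
metric in Weyl--Papapetrou form,
\begin{equation}\label{eq:WP}
ds^2=\Theta_{ij}\,dx^idx^j+e^{2\omega}(d\rho^2+dz^2),\qquad
x^i=(t,\phi),\qquad \det\Theta=-\rho^2 .
\end{equation}
A circular geodesic in a plane of reflection symmetry satisfies
$\partial_\rho\Theta_{ij}u^iu^j=0$. Its tidal eigenvalues are
(\ref{app:tides})
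\begin{equation}\label{eq:tides}
\E_\parallel=-\frac{e^{-2\omega}}{4\rho^2}\det\partial_\rho\Theta,\qquad
\E_z=-\frac{e^{-2\omega}}{2}\,\partial_z^2\Theta_{ij}u^iu^j,\qquad
\E_\rho=-\E_z-\E_\parallel .
\end{equation}
The orbit, its time dilation, and $\E_\parallel$ involve only the metric
and its first derivatives. The factor $\Gamma^2$ enters through one term,
which contains a second derivative in $z$. A small mass close to the orbit
can remove that term while hardly changing the first derivatives.

This suggests the geometry we want around the vessel. Choose a Kerr orbit
$r_0\in(\rph,\rmb]$, and let $\rho_0$, $\Theta_0$, $\omega_0$ and
$A=\rho\,\Theta^{-1}\partial_\rho\Theta$ be evaluated on it. Define a
metric $g_L$ of the form \eqref{eq:WP} by
\begin{equation}\label{eq:lewis}
\Theta=\Theta_0e^{\sigma A},\qquad
\omega=\omega_0-\tfrac14\sigma\det A,\qquad
\sigma=\ln(\rho/\rho_0).
\end{equation}
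This is one of the cylindrical vacuum solutions of Lewis \cite{Lewis}. It
agrees with the Kerr metric to first order at the orbit, and it is
independent of $z$. We show in \ref{app:tides} that through every point
within a distance $h\ll M$ of the orbit there passes a circular geodesic
of $g_L$ with
\begin{equation}\label{eq:cavity}
\Gamma=\Gamma_K(r_0)\,[1+O(h/M)],\qquad
\E=\frac{M}{r_0^3}\,[1+O(h/M)]\,\diag(-1,0,1).
\end{equation}
These orbits are radially stable and vertically neutral. In comoving
coordinates the whole metric has a regular limit as $\Gamma\to\infty$, so
the higher tidal multipoles felt by an extended vessel are bounded too.
The remaining tide $M/r_0^3$ equals $\E_\parallel$, so no small change of
the metric and its first derivatives can lower it appreciably.

We call a vacuum solid torus with these properties, and with proper cross
sectional radius $h[1+O(h/M)]$, a \emph{shielded cavity} of radius $h$ at
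$r_0$. The problem is to produce one using only matter that obeys
constraint 3.

\section{Civilizations in a tube around a black hole}\label{sec:static}

A static hoop at the photon radius needs a pressure along its length equal
to its energy density, which is the most that the dominant energy
condition allows. A self-supporting tube therefore has almost no margin.
We gain the margin by placing the center of the tube four cavity radii
outside the orbit that it imitates.

\begin{result}\label{res:static}
Let $a=0$. There is $h_0>0$ such that, for every $0<h\le h_0$ and every
$r_0\in(3M,4M]$, there is a static, axisymmetric, asymptotically flat
spacetime with the following properties.
\begin{itemize}
\item[(a)] It contains a regular black hole of Komar mass $M$ and a
shielded cavity of radius $h$ at $r_0$. There are no struts or conical
singularities.
\item[(b)] All matter lies in a toroidal wall around the cavity, of outer
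radius $6h[1+O(h/M)]$, and obeys the dominant and strong energy
conditions.
\item[(c)] The total mass is $M+m$, where
\begin{equation}\label{eq:mass}
m=\frac{12\pi M\sqrt{r_0(r_0-2M)}}{r_0^2(r_0-M)}\,h^2\,[1+O(h/M)]
\le\frac{2\pi}{\sqrt3}\,\frac{h^2}{M}\,[1+O(h/M)].
\end{equation}
\end{itemize}
\end{result}

The proof is in \ref{app:static}. Since $h_0$ is independent of $r_0$, one
cavity size serves for every $\Gamma_K(r_0)\in[2,\infty)$. An arbitrarily
small adjustment of the wall makes the central orbit stable in the
vertical direction as well.

The mass \eqref{eq:mass} is close to optimal. Among static metrics of
Weyl's form that obey the null energy condition, cancelling the vertical
tide with a cavity of the same coordinate radius requires at least
$[1-O(h/M)]\,m/12$ (\ref{app:lower}).

We now evaluate these formulas to leading order for Sgr~A*, neglecting its
spin as in \cite{RF}. Here $M=6.35\times10^9~\mathrm{m}$. A cavity with
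$h=20~\mathrm{m}$ admits the $1000~\mathrm{m}^2$ cross section considered
in \cite{RF}, and has $h/M\approx3\times10^{-9}$. For large $\Gamma$,
\begin{equation}
m\approx3.1\times10^{20}~\mathrm{kg},\qquad
mc^2\approx2.8\times10^{37}~\mathrm{J}\approx L_\odot\times2300~\mathrm{yr}.
\end{equation}
Table~\ref{tab} compares this with the other permanent residences. The
tidal constraint now restricts only the mass of the black hole: any
$M\gtrsim6\times10^4M_\odot$ allows every $\Gamma$.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
Residence & $\Gamma$ & Tide across $2~\mathrm{m}$ ($\mathrm{m/s}^2$)
& Mass to be arranged (kg)\\
\hline
Unshielded orbit at Sgr~A* \cite{RF} & $\sim10^2$ & $1$ & none\\
Ring of black holes \cite{RF} & $10^4$ & $1$ (peak) & $2\times10^{37}$\\
Charged shell, $h=20~\mathrm{m}$ \cite{Janca} & unlimited & $0$
& $3\times10^{28}$\\
Tube at Sgr~A*, $h=20~\mathrm{m}$ & unlimited & $1.7\times10^{-4}$
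& $3\times10^{20}$\\
\hline
\end{tabular}
\caption{Time-dilated residences in free fall. The energy of the vessels
is not included.}\label{tab}
\end{table}

The mean energy density of the wall tends to $1/(210\pi M^2)$, which is
equivalent to $5\times10^4~\mathrm{kg/m}^3$ at Sgr~A*. Its pressure along
the tube is just below its energy density, and its other stresses are
smaller by a factor $O(h^2/M^2)$. The wall thus resembles two opposed
relativistic particle streams with a weak confining structure. Because the
cavity is empty, vessels inside it meet none of the plasma whose drag sets
the power budget in \cite{RF}.

\section{A tube around a spinning black hole}\label{sec:kerr}

For a rotating hole we have no superposition formula that describes the
vacuum outside the tube. We instead hang the tube from a distant shell by
tapered supports. The metric can then be exactly Kerr both near the
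horizon and outside the shell.

\begin{result}\label{res:kerr}
Let $|a|<M$. There are $h_0>0$ and $C=C(a/M)$ such that, for every
$0<h\le h_0$ and every $r_0\in(\rph,\rmb]$, there is a stationary
axisymmetric spacetime with the following properties.
\begin{itemize}
\item[(a)] It contains a shielded cavity of radius $h$ at $r_0$.
\item[(b)] Its matter obeys the dominant and strong energy conditions.
\item[(c)] Near the horizon it is the Kerr spacetime with parameters
$(M,a)$. Outside a spatially compact region it is a Kerr spacetime of mass
at most $M+Ch^2/M$.
\end{itemize}
\end{result}

The proof is in \ref{app:kerr}. It covers both senses of revolution,
including orbits inside the ergoregion, and needs no tuning of the spin.

\section{Arrival and departure}\label{sec:access}

Travelers cannot simply leave the cavity at large $\Gamma$, since they
would meet the unshielded tide \eqref{eq:kerr}. The tube can, however, be
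changed slowly. A vessel falling from rest far away with the right angular
momentum approaches the marginally bound orbit. The tube is assembled
around that orbit with matter drawn from the distant shell, and it then
contracts while the vessel speeds up. Departure reverses these steps.

\begin{result}\label{res:access}
Let $|a|<M$. There are $h_0>0$ and $C=C(a/M)$ such that, for every
$0<h\le h_0$, $r_*\in(\rph,\rmb)$ and $\eta>0$, there is an axisymmetric
spacetime with properties (b) and (c) of Result~\ref{res:kerr}. It
contains a timelike worldline, at the center of a vacuum tube of radius
$h$ or more, with the following properties.
\begin{itemize}
\item[(a)] As $t\to\pm\infty$, the metric inside the shell tends to the
Kerr metric. The radius $r_0(t)$ and the angular velocity of the worldline
tend to those of the marginally bound circular orbit.
\item[(b)] In between, $|\Gamma/\Gamma_K(r_*)-1|\le\eta+O(h/M)$ over an
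interval that can be made as long as desired.
\item[(c)] At all times the proper acceleration is less than $\eta/M$, and
the tidal eigenvalues have magnitude at most
$[5+\eta+O(h/M)]\,M/r_0(t)^3$.
\end{itemize}
\end{result}

The proof is in \ref{app:access}. For a nonrotating hole with the mass of
Sgr~A*, the bound in (c) is less than $10^{-3}~\mathrm{m/s}^2$ across
$2~\mathrm{m}$.

\section{Summary and discussion}\label{sec:summary}

Human tolerance of acceleration, the Einstein equations, and the dominant
energy condition together place no upper limit on orbital time dilation at
a supermassive black hole of any subextremal spin. The limit
$\Gamma\sim10^2$ at Sgr~A* applies to the bare black hole, and an added
mass of order $h^2/M$ removes it. In the nonrotating model of \cite{RF}, a
permanent residence with $\Gamma=10^4$ needs about seventeen orders of
magnitude less mass than the ring of black holes, and its energy lies
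within a Type~II budget.

This bears on one step of the discussion of the Fermi paradox in
\cite{RF}, where residents of Sgr~A* are expected to stay near the
galactic center because their time dilation is modest. Tides do not force
that conclusion. The tube in our example also changes the mass of Sgr~A*
by only four parts in $10^{17}$, so stellar orbits would not reveal it.

Our results concern existence, and they leave several matters open. We have
not given a constitutive law for the wall or studied its stability. Known
self-gravitating light rings are unstable \cite{DFR}, so active control
should be expected. The cancellation at Sgr~A* must be accurate to a
fraction of about $(78/\Gamma)^2$, which is $6\times10^{-5}$ at
$\Gamma=10^4$. We have neglected accretion onto the wall, thermal
radiation inside it, and the gravity of the vessels, whose energy grows
linearly with $\Gamma$. Each of these will limit a real device. Finally,
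we have not computed the thresholds $h_0$, the constant $C$, or the time
needed for the transfer in Result~\ref{res:access}. The constant $C$ from
our proof may be far larger than the one in \eqref{eq:mass}, so a
self-supporting tube in the Kerr geometry would be a useful next step.

\appendix

\section{General relativistic calculations}\label{sec:app}

We set $M=1$ and write $\Delta=\partial_\rho^2+\partial_z^2$. In the Kerr
metric $g$, the coordinates of \eqref{eq:WP} are
$\rho=\sqrt{\Delta_K}\sin\theta$ and $z=(r-1)\cos\theta$, and
$e^\omega=r/(r-1)$ on the equator. A cavity of proper radius $h$ therefore
has coordinate radius $\ell=h(r_0-1)/r_0$. The metrics constructed below
are defined for $r_0$ in the \emph{closed} interval $[\rph,\rmb]$, and all
estimates on them are uniform there. This is the source of the uniformity
in $\Gamma$.

\subsection{Tidal accelerations}\label{app:tides}

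Let $v$ be the unit vector in the $(t,\phi)$ plane orthogonal to $u$.
Reflection in the orbital plane and the isometry
$(t,\phi)\mapsto(-t,-\phi)$ show that $\E$ is diagonal in the directions
$\partial_\rho$, $\partial_z$, $v$.

The surface of constant $\rho$ and $z$ that contains the orbit is
intrinsically flat. Its only nonzero second fundamental form is
$\mathrm{II}=-\frac12e^{-\omega}\partial_\rho\Theta$, and the geodesic
condition says $\mathrm{II}(u,u)=0$. The Gauss equation gives
$\E_\parallel=\mathrm{II}(u,v)^2=\det(\Theta^{-1}\mathrm{II})$, which is
the first formula of \eqref{eq:tides}. The unit vector along $\partial_z$
is parallel along the orbit, and the linearized vertical geodesic equation
is $e^{2\omega}\ddot z=\frac12\partial_z^2\Theta_{ij}u^iu^jz$. This gives
the second formula. The third expresses $\tr\E=0$ in vacuum.

With $U=\rho\,\Theta^{-1}\partial_\rho\Theta$ and
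$Z=\rho\,\Theta^{-1}\partial_z\Theta$, the vacuum equations for
\eqref{eq:WP} are \cite{BZ}
\begin{equation}\label{eq:vac}
\partial_\rho U+\partial_zZ=0,\qquad
\partial_\rho\omega=\frac{\tr(U^2-Z^2)-4}{8\rho},\qquad
\partial_z\omega=\frac{\tr(UZ)}{4\rho}.
\end{equation}
The matrix $\Theta_0A$ is symmetric and $\tr A=2$, so
$\tr A^2=4-2\det A$. Hence \eqref{eq:lewis} is of the form \eqref{eq:WP}
and solves \eqref{eq:vac} with $U=A$ and $Z=0$. The Kerr metric has the
same $U$ and $Z$ at $(\rho_0,0)$. By \eqref{eq:vac}, $g_L$ and $g$ then
have the same first derivatives there.

Let $u_0$ be the four-velocity of the Kerr orbit and set
$u=e^{-\sigma A/2}u_0$. Since $A^T\Theta_0=\Theta_0A$,
\[
u^T\Theta u=u_0^T\Theta_0u_0=-1,\qquad
\rho\,u^T(\partial_\rho\Theta)u=u_0^T\Theta_0Au_0=0 .
\]
Thus $u$ is tangent to a timelike circular geodesic of $g_L$ at every
point. We have $u_0=\Gamma_K(1,\Omega)$ with $\Omega$ bounded, so
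$u^t=\Gamma_K[1+O(\sigma)]$. Every plane $z=\mathrm{const}$ is a plane of
symmetry of $g_L$, and \eqref{eq:tides} gives
\begin{equation}\label{eq:lambda}
\E=\lambda\diag(-1,0,1),\qquad \lambda=\frac{e^{-2\omega}\det A}{4\rho^2}.
\end{equation}
On the Kerr equator $\det\partial_r\Theta=-4/r$. It follows that
$\det A=4\Delta_K(r_0)/[r_0(r_0-1)^2]$ and $\lambda(\rho_0)=r_0^{-3}$,
which proves \eqref{eq:cavity}.

For the conserved momenta $p=\Theta_0u_0$, the identity $A^2=2A-\det A$
gives the effective potential
\[
1+p^T\Theta^{-1}p=1+u_0^T\Theta_0e^{-\sigma A}u_0
=\tfrac12\sigma^2\det A+O(\sigma^3).
\]
Radial oscillations therefore have squared proper frequency $2\lambda>0$,
and the same argument applies at every radius. Finally, in the comoving
basis $(u_0,v_0)$, suitably oriented,
\[
\Theta_0=\diag(-1,1),\qquad
A=\begin{pmatrix}0&-\sqrt{\det A}\\ \sqrt{\det A}&2\end{pmatrix}.
\]
The comoving metric depends on $r_0$ only through $\rho_0$, $\omega_0$ and
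$\det A$, which are regular at $\rph$.

\subsection{The self-supporting tube}\label{app:static}

\subsubsection{Field equations}

Consider a metric of Weyl's form,
\begin{equation}\label{eq:weyl}
ds^2=-e^{2\psi}dt^2+\rho^2e^{-2\psi}d\phi^2+e^{2\omega}(d\rho^2+dz^2),
\qquad\omega=k-\psi .
\end{equation}
In the static orthonormal frame, let $\varepsilon$ be the energy density,
$p$ the azimuthal pressure, and $S$ the stress in the $(\rho,z)$ plane.
Write $\nabla^2=\Delta+\rho^{-1}\partial_\rho$. For arbitrary $\psi$ and
$k$, the Einstein equations give $S_{zz}=-S_{\rho\rho}$ and
\cite[Ch.~VIII]{Synge}
\begin{equation}\label{eq:weylT}
\begin{gathered}
4\pi e^{2\omega}(\varepsilon+p)=\nabla^2\psi,\qquad
8\pi e^{2\omega}p=\Delta k+|\nabla\psi|^2,\\
8\pi e^{2\omega}(S_{\rho\rho}-iS_{\rho z})
=(k_\rho-ik_z)/\rho-(\psi_\rho-i\psi_z)^2 ,
\end{gathered}
\end{equation}
where subscripts on $\psi$ and $k$ denote derivatives. Put
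$\alpha=1/(r_0-1)\in[\frac13,\frac12]$, and define $V$ and $H$ by
\[
\psi=\alpha\ln\rho+V,\qquad k=\alpha^2\ln\rho+2\alpha V+H .
\]
Substitution gives
\begin{align}
4\pi e^{2\omega}(\varepsilon+p)&=\nabla^2V,\label{eq:plus}\\
4\pi e^{2\omega}(\varepsilon-p)
&=(1-2\alpha)\nabla^2V-\Delta H-|\nabla V|^2,\label{eq:minus}\\
8\pi e^{2\omega}(S_{\rho\rho}-iS_{\rho z})
&=(H_\rho-iH_z)/\rho-(V_\rho-iV_z)^2.\label{eq:S}
\end{align}
Constant $V$ and $H$ describe a Levi-Civita vacuum, which has the form
\eqref{eq:lewis} with $A=\diag(2\alpha,2-2\alpha)$. We will make $V$ and
$H$ constant in the cavity, and make $V$ and $-H$ strictly subharmonic in
the wall.

\subsubsection{The exterior}

The Schwarzschild potential is
$\psi_S=-\frac12\int_{-1}^1[\rho^2+(z-z')^2]^{-1/2}dz'$. At the orbit,
$\rho_0^2=r_0(r_0-2)$, $\rho_0\partial_\rho\psi_S=\alpha$, and
$\partial_z^2\psi_S=\kappa:=(r_0-1)^{-3}$. The function
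$\psi_S-\alpha\ln\rho$ is harmonic and has a critical point there, so its
quadratic part is $-\frac12\kappa\re(\rho-\rho_0+iz)^2$.

Outside the wall we use the vacuum solution with
$\psi=\psi_S+\psi_{\rm ring}$ \cite{BachWeyl,Basovnik}. Here
$\psi_{\rm ring}$ is the Newtonian potential of an equatorial ring with
radius and mass
\begin{equation}\label{eq:ring}
\rho_c=\rho_0+4\ell,\qquad m=12\pi\rho_c\kappa\ell^2 .
\end{equation}
The total mass is $1+m$. This gives \eqref{eq:mass}, whose coefficient
decreases with $r_0$ on $[3,4]$.

The equation $S=0$ defines a closed one-form $dk$ that is invariant under
$z\mapsto-z$. The reflection reverses a loop around the ring, and it
reverses a symmetric path joining the two halves of the axis. The
integrals of $dk$ along both therefore vanish. Hence $k$ is single valued
and can be taken to vanish on both halves of the axis, so there is no
conical singularity. A Weyl vacuum has a regular horizon if $\psi-\psi_S$
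is smooth near the segment $\rho=0$, $|z|\le1$ and takes equal values at
its ends \cite{GH}. Both conditions hold here.

Let $s$ be the coordinate distance from the ring. The logarithmic
expansion of the complete elliptic integral gives
\begin{equation}\label{eq:nearring}
\psi_{\rm ring}=\frac{m}{\pi\rho_c}\,(J_1\ln s+J_2),
\end{equation}
where $J_1$ and $J_2$ are analytic near the ring and $J_1=1$ on it.
Introduce $\xi=(\rho-\rho_c+iz)/\ell$. On $1\le|\xi|\le7$, the exterior
solution is
\begin{equation}\label{eq:exp}
V=\mathrm{const}+\kappa\ell^2(W_1+e_1),\qquad
H=\mathrm{const}-\rho_c\kappa^2\ell^3(W_2+e_2),
\end{equation}
where $e_1$, $e_2$ and their derivatives in $\xi$ are
$O(\ell|\ln\ell|)$, and
\begin{align*}
W_1&=\re\left(12\ln\xi-4\xi-\tfrac12\xi^2\right),\\
W_2&=-\re\int\left(\frac{12}{\xi}-4-\xi\right)^2d\xi
=\re\left(96\ln\xi+\frac{144}{\xi}+8\xi-4\xi^2-\tfrac13\xi^3\right).
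\end{align*}
The expansion of $H$ follows by setting \eqref{eq:S} to zero.

\subsubsection{Filling in the wall}

\begin{lemma}
Write $\xi=xe^{i\vartheta}$, let $b>1$, and let
$W=q\ln x+\sum_{n\ge1}(c_nx^n+c_{-n}x^{-n})\cos n\vartheta$ be a finite
sum. Suppose that
\begin{equation}\label{eq:crit}
q>2\sum_{n\ge1}n\,\frac{|c_n|+|c_{-n}|b^{-n}}{1-b^{-n}} .
\end{equation}
Then there is a $C^1$, piecewise smooth function $\widetilde W$, even in
$\vartheta$, that is constant for $x\le1$, equals $W$ for $x\ge b$, and
has Laplacian bounded below by a positive constant on $1<x<b$.
\end{lemma}

\begin{proof}
Put $c_n'=(c_n+c_{-n}b^{-2n})/(1-b^{-2n})$. On $1\le x\le b$ consider
\[
q\ln b+q_1\ln(x/b)+\sum c_n'(x^n-x^{-n})\cos n\vartheta .
\]
This harmonic function joins continuously to a constant at $x=1$ and to
$W$ at $x=b$. The outward jumps of $x\partial_x$ across the two circles
are
\[
q_1+2\sum nc_n'\cos n\vartheta,\qquad
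q-q_1-2\sum n(c_n'+c_{-n})b^{-n}\cos n\vartheta .
\]
The sum $2\sum n(|c_n'|+|c_n'+c_{-n}|b^{-n})$ is at most the right side of
\eqref{eq:crit}. We can thus choose $q_1$ so that both jumps are positive,
and the joined function is then subharmonic.

Since \eqref{eq:crit} is strict, the same construction works for
$W-\eta\ln x$ with circles of radii $1+\eta$ and $b-\eta$, if $\eta>0$ is
small. Convolve that function with a radial mollifier of radius less than
$\eta$. The outcome is smooth and subharmonic, and by the mean value
property it is unchanged for $x\le1$ and $x\ge b$. Now add the radial
$C^1$ function that is constant for $x\le1$, equals $\eta\ln x$ for
$x\ge b$, and has Laplacian $2\eta/(b^2-1)$ in between.
\end{proof}

With $b=6$, both $W_1$ and $W_2$ satisfy \eqref{eq:crit}, because
\[
\frac{48}{5}+\frac{72}{35}<11.7<12,\qquad
\frac{384}{5}+\frac{576}{35}+\frac{432}{215}<95.3<96 .
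\]
We define the metric on $|\xi|\le6$ by making two changes in
\eqref{eq:exp}. We replace each $W_j$ by $\widetilde W_j$, and we multiply
each $e_j$ by a fixed smooth cutoff that vanishes for $|\xi|\le2$ and
equals $1$ for $|\xi|\ge5$. The metric is then $C^1$, and $V$ and $H$ are
constant on $|\xi|\le1$.

In the wall, $\nabla V=O(\ell)$ and $\nabla H=O(\ell^2)$, and
\[
\nabla^2V=\kappa\left[\Delta_\xi\widetilde W_1+O(\ell|\ln\ell|)\right],
\qquad
-\Delta H-|\nabla V|^2
=\rho_c\kappa^2\ell\left[\Delta_\xi\widetilde W_2+O(\ell|\ln\ell|)\right].
\]
For small $\ell$, both brackets are bounded below by a positive constant.
Since $\alpha\le\frac12$, equations \eqref{eq:plus} and \eqref{eq:minus}
give $|p|<\varepsilon$, with $\varepsilon$ bounded away from zero.
Equation \eqref{eq:S} gives $S=O(\ell^2)$. Every principal stress is thus
smaller in magnitude than $\varepsilon$, which is the dominant energy
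condition. The strong condition follows because
$\varepsilon+p+\tr S=\varepsilon+p>0$. The mean of
$\Delta_\xi\widetilde W_1$ over the wall is $24/35$ by the divergence
theorem, and this gives the mean density quoted in
Section~\ref{sec:static}.

It remains to identify the cavity. Along a path from the axis above the
horizon to the wall, $d(k-k_S)=O(\ell^2/s+\ell^4/s^2)$, where $k_S$ is the
Schwarzschild value. Hence, in the cavity, $\psi$ and $k$ differ from
their Schwarzschild values by $O(\ell^2|\ln\ell|)$. The cavity metric is
therefore \eqref{eq:lewis} with the same $A$, up to constant rescalings of
$t$, $\phi$ and $e^\omega$ by $1+O(\ell^2|\ln\ell|)$. Such rescalings
preserve \eqref{eq:cavity}, and Result~\ref{res:static} is proved.

For vertical stability, add $\eta(z^2-\frac12\rho^2+\rho_c^2\ln\rho)$ to
the cavity potential, solve the vacuum equation for the change in $k$, and
cut off both changes within the wall. The added function is harmonic and
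has zero gradient at $(\rho_c,0)$, so the central circle remains a
geodesic, now with $\E_z>0$. For small enough $\eta>0$, the strict energy
inequalities and the radial stability persist.

\subsection{A lower bound on the mass}\label{app:lower}

Consider any asymptotically flat, reflection symmetric metric
\eqref{eq:weyl} with horizon segment $|z|\le1$, whose matter has compact
support away from the horizon and obeys the null energy condition. By
\eqref{eq:weylT}, $\psi-\psi_S$ is the Newtonian potential of a
nonnegative distribution of rings. Their total mass $m'$ is the added
mass. Suppose that there is no matter within coordinate distance $\ell$ of
a circular geodesic at $(\rho_0,0)$ with local speed $v_0$. Then
\eqref{eq:tides} gives
\[
\E_z=e^{-2\omega}\,\frac{1+v_0^2}{1-v_0^2}\,\partial_z^2\psi .
\]
By \eqref{eq:nearring}, a nearby ring of unit mass at distance $s\ge\ell$
changes $\partial_z^2\psi$ by at most $[1+O(s)]/(\pi\rho_0s^2)$. A ring at
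any distance $s$ changes it by at most $2/s^3$. Reducing
$\partial_z^2\psi$ from $\kappa$ to $\eta\kappa$, with $\eta<1$, therefore
requires
\[
m'\ge(1-\eta)\,[1-O(\ell)]\,\pi\rho_0\kappa\ell^2 .
\]
For $\eta=0$ this is one twelfth of \eqref{eq:ring}, to leading order.

\subsection{The tube in the Kerr spacetime}\label{app:kerr}

Call a tensor \emph{nearly dust} if it has the form
$\varepsilon(n\otimes n+e)$, where $\varepsilon\ge0$, $n$ is a unit
timelike covector, and the components of $e$ in an orthonormal frame
containing $n$ have magnitude at most $1/20$. Such a tensor obeys the
dominant and strong energy conditions. We will make the Einstein tensor
nearly dust everywhere. Throughout, $\chi$ is a fixed smooth cutoff equal
to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\subsubsection{The distant shell}

Let $X$ be the Cartesian coordinates formed from $(R,\theta,\phi)$, where
$R=r-1$, and let $Q=dt^2+dX^2$. The Kerr metric is the Minkowski metric
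plus $(2/R)Q+O(R^{-2})$, and each derivative of the remainder gains a
factor $R^{-1}$. The Kerr metric of mass $1+\delta$ and the same $a$, in
its own such coordinates, is
\[
g_+=g+(2\delta/R)Q+\delta\,O(R^{-2})+O(\delta^2).
\]
Let $\mathcal U(R)$ be the Newtonian potential of a uniform shell of unit
mass occupying $L\le R\le2L$, and let $\mathcal U_0=O(L^{-1})$ be its
interior value. Let $\mathcal S$ be the map that multiplies $t$ by
$\sqrt{1+2\delta\,\mathcal U_0}$ and $X$ by
$\sqrt{1-2\delta\,\mathcal U_0}$. Define
\[
g_\delta=\chi(R/L)\left[\mathcal S^*g
-2\delta(\mathcal U-\mathcal U_0)Q\right]
+[1-\chi(R/L)]\left[g_+-2\delta(\mathcal U+R^{-1})Q\right].
\]
This metric is $C^1$. It equals $\mathcal S^*g$ for $R\le L$ and $g_+$ for
$R\ge2L$. In the shell, each of the two metrics being interpolated equals
$g-2\delta\,\mathcal UQ+\delta\,O(L^{-2})+O(\delta^2)$, so
\begin{equation}\label{eq:shell}
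G[g_\delta]=\delta\left[\frac{6}{7L^3}\,dt\otimes dt+O(L^{-4})\right]
+O(\delta^2).
\end{equation}
We fix $L$ so large that, for small $\delta>0$, this is nearly dust with
room to spare.

\subsubsection{The basic estimate}

Let $n$ be the unit normal to the Kerr slices of constant $t$, and let
$P=g+2n\otimes n$. Consider a small stationary axisymmetric perturbation
$w=-2\Phi P+w_1$ on the compact region $R\le2L$,
$\rho\ge\frac12\min\rho_0$. The trace reverse of $-2\Phi P$ is
$\bar w=-4\Phi\,n\otimes n$, and the linearized Einstein tensor is
\[
-\tfrac12\Box\bar w_{\mu\nu}+\nabla^\alpha\nabla_{(\mu}\bar w_{\nu)\alpha}
-\tfrac12g_{\mu\nu}\nabla^\alpha\nabla^\beta\bar w_{\alpha\beta}.
\]
Since $n^\alpha\partial_\alpha\Phi=0$, second derivatives of $\Phi$
survive only in the first term. Hence
\begin{equation}\label{eq:basic}
\begin{aligned}
G[g+w]={}&2e^{-2\omega}(\Delta\Phi)\,n\otimes n
+O(|\Phi|+|\partial\Phi|)+O(|w_1|+|\partial w_1|+|\partial^2w_1|)\\
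&+O(|w||\partial^2w|+|\partial w|^2+|w|^2),
\end{aligned}
\end{equation}
with constants that depend only on $a$ and $L$. We will choose constants
$K$, $b$, $d$, $N$, $K_2$, $K_3$, in that order and independently of
$\ell$ and $r_0$. We then take $\ell$ small.

\subsubsection{The wall}

Now let $s=[(\rho-\rho_0)^2+z^2]^{1/2}$. For $K,b\ge1$ set
\[
\Phi_1=K\ell^2\left[\ln s+\frac{\ell}{s}-1+\frac{b(s-\ell)^2}{s}\right]
\quad(s\ge\ell),\qquad
\Phi_1=-\beta:=K\ell^2\ln\ell\quad(s\le\ell).
\]
This function is $C^1$. Take $d\le\min(1/b,\,1/2,\,\min\rho_0/6)$. For
$\ell<s\le2d$, direct differentiation and the inequality
$s|\ln s|\le1-s$ give
\begin{equation}\label{eq:phi1}
\Delta\Phi_1=K\ell^2\left[\frac{\ell+b\ell^2}{s^3}+\frac bs\right],\qquad
|\Phi_1|+|\partial\Phi_1|\le\frac{6K\ell^2}{s}\le\frac6b\,\Delta\Phi_1,
\qquad
|\partial^2\Phi_1|=O(\ell^{-1})\,\Delta\Phi_1 .
\end{equation}
In particular, $\Delta\Phi_1\ge K/8$ for $\ell<s\le2\ell$.

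Let $\Lambda$ be the linear map of the coordinates $(t,\phi,\rho-\rho_0,z)$
that multiplies the vector $n$ at the orbit by $\sqrt{1-2\beta}$ and its
orthogonal complement by $\sqrt{1+2\beta}$. Put $\gin=\Lambda^*g_L$. Its
components are independent of $t$ and $\phi$, so it is a stationary
axisymmetric vacuum metric, locally isometric to $g_L$. Since
$\Lambda=1+O(\beta)$, it satisfies \eqref{eq:cavity}.

The tensor $\gin-g-2\beta P$ vanishes at $s=0$, its first derivatives
there are $O(\beta)$, and its second derivatives are bounded. For small
$\ell$ we have $\beta\le\ell$. It follows that
\begin{equation}\label{eq:w1}
w_1=\chi(s/\ell)\,(\gin-g-2\beta P)
\quad\text{satisfies}\quad
\partial^jw_1=O(\ell^{2-j}),\quad j=0,1,2,
\end{equation}
with constants independent of $K$ and $b$. For $s\le\ell$ we have
$g-2\Phi_1P+w_1=\gin$ exactly.

Choose $K$ so large that the $w_1$ error in \eqref{eq:basic} is a small
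fraction of the first term on $\ell<s\le2\ell$. Then, using
\eqref{eq:phi1}, choose $b$ so large that the same holds for the error
$O(|\Phi_1|+|\partial\Phi_1|)$, and fix $d$.

\subsubsection{The supports}

Replacing $\Phi_1$ by $\chi(s/d)\Phi_1$ leaves an error $O(\ell^2)$ on the
annulus $d\le s\le2d$. We cover this error with matter that reaches out to
the shell. The device, a high power of a function with no critical point,
is familiar from the construction of Carleman weights \cite{Hormander}.

For a point $(\rho_j,z_j)$ of the annulus, let
\[
\varphi_j=\pm(z-z_j)+\frac d4-\frac{16(2L+3d)}{d^2}\,(\rho-\rho_j)^2,
\]
with the sign chosen so that $\pm z_j\ge0$. Within $R\le2L$, the set
$\varphi_j>0$ lies at distance less than $d/2$ from the vertical ray that
leaves $(\rho_j,z_j)$ away from the equator. It therefore lies in
$s>d/2$ and $|\rho-\rho_0|\le3d$. Finitely many such sets cover the closed
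annulus, and we translate the same collection with $\rho_0$.

We have $|\nabla\varphi_j|\ge1$ and
$\Delta\varphi_j^N=N(N-1)\varphi_j^{N-2}|\nabla\varphi_j|^2
+N\varphi_j^{N-1}\Delta\varphi_j$. For large $N$, the function
\[
\Phi_2=K_2\ell^2\sum_j\max(\varphi_j,0)^N
\]
therefore satisfies $\Delta\Phi_2\ge0$ and
\begin{equation}\label{eq:phi2}
|\Phi_2|+|\partial\Phi_2|=O(N^{-1})\,\Delta\Phi_2,\qquad
|\partial^2\Phi_2|=O(1)\,\Delta\Phi_2 .
\end{equation}
Fix $N$ so that the error $O(|\Phi_2|+|\partial\Phi_2|)$ in
\eqref{eq:basic} is a small fraction of $\Delta\Phi_2$. On the annulus,
$\Delta\Phi_2/(K_2\ell^2)$ has a positive minimum. Fix $K_2$ so that the
cutoff error there is also a small fraction of $\Delta\Phi_2$.

\subsubsection{Assembly}

Set $\Phi=\chi(s/d)\Phi_1+\Phi_2$ and $w=-2\Phi P+w_1$. Outside the
cavity, define $\mu=\Delta\Phi_1+\Delta\Phi_2$ for $s<d$ and
$\mu=\Delta\Phi_2$ elsewhere. By our choices, the linear part of
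\eqref{eq:basic} is $2e^{-2\omega}\mu\,n\otimes n$ plus a small multiple
of $\mu$. The definitions and \eqref{eq:phi1}--\eqref{eq:phi2} also give
\[
w=O(\ell^2|\ln\ell|),\qquad \partial w=O(\ell),\qquad
|w|+|\partial w|=O(\mu),\qquad \partial^2w=O(\mu/\ell).
\]
The nonlinear part is thus $O(\ell|\ln\ell|)\,\mu$. For small $\ell$,
$G[g+w]$ is nearly dust outside the cavity, and it vanishes inside.

Multiply $w$ by a cutoff equal to $1$ for $R\le4L/3$ and to $0$ for
$R\ge5L/3$. The final metric is
\[
g_\delta+\mathcal S^*w,\qquad\delta=K_3\ell^2 .
\]
For $R\le L$ it equals $\mathcal S^*(g+w)$, which we have just treated. In
the shell, $\mathcal S^*w$ changes the Einstein tensor by $O(\ell^2)$ with
a constant independent of $K_3$. By \eqref{eq:shell}, the total is nearly
dust if $K_3$ is large. The perturbation $w$ vanishes near the horizon and
the axis, and $\mathcal S$ changes $\Gamma$ only by a factor
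$1+O(\ell^2)$. This proves Result~\ref{res:kerr}.

\subsection{A slowly varying tube}\label{app:access}

We keep the shell fixed, take a constant coordinate radius $\ell=h$, and
let both the position and the strength of the tube vary. The proper radius
then exceeds $h$, since $e^{\omega_0}>1$. Put
$F_T(y)=[(1+e^{y-T})(1+e^{-y-T})]^{-1}$ and $y=\nu t$, and define
\[
r_0=\rmb-(\rmb-r_*)F_T(y),\qquad f=F_{3T}(y).
\]
For $|y|\le2T$ we have $1-f\le2e^{-T}$, and for $|y|\ge2T$ we have
$r_0=\rmb+O(e^{-T})$. On the strip $|\mathrm{Im}\,y|\le1$, the functions
$F_T$ and $F_T'/F_T$ are holomorphic and bounded uniformly in $T$. We
choose $\ell$ small, then $T$ large, and then $\nu>0$ small.

\subsubsection{An exactly empty cavity}

Insert $r_0(\nu t)$ into the components of $\gin$, and put
$\tilde g=g+f(\gin-g)$. This metric is analytic and even in $z$. We
correct it to a vacuum metric by two applications of the
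Cauchy--Kovalevskaya theorem (cf.\ \cite[Ch.~10]{Wald}).

Let $\tilde q$ be the three-metric induced on $z=0$. First solve
$8\Box_{\tilde q}\Psi=R[\tilde q]\Psi$ with $\Psi=1$ and
$\partial_\rho\Psi=0$ on $\rho=\rho_0(\nu t)$. This surface is
noncharacteristic for small $\nu$. The metric $\Psi^4\tilde q$ has zero
scalar curvature, so with zero extrinsic curvature it satisfies the vacuum
constraints on $z=0$. Next evolve these data in $z$, with zero shift and
with $g_{zz}=\tilde g_{zz}$. The constraints propagate, and the local
solutions patch together by uniqueness. The data have uniform analytic
bounds. We thus obtain a vacuum metric $\gvac$ for all $t$, on a tube
$s<s_0$ with $s_0$ independent of $\ell$, $T$ and $\nu$. It has three
properties.
\begin{itemize}
\item[(i)] The metrics $\gvac$ and $\tilde g$ agree to first order at
$s=0$, by construction.
\item[(ii)] At $s=0$ their second derivatives differ by
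$O(|\mathrm{Ric}[\tilde g]|)$. This follows by solving the two equations
above for $\partial_\rho^2\Psi$ and for the second $z$ derivative of the
metric, and using the Gauss equation for $R[\tilde q]$.
\item[(iii)] The difference $\gvac-\tilde g$ is $O(f)$ in $C^2$. To see
this near a time $t_1$, write $f$ as $f_1=f(\nu t_1)$ times a bounded
holomorphic function, and treat $f_1$ as an additional variable. The
solution is analytic in $f_1$ with uniform bounds, and at $f_1=0$ both
metrics equal $g$.
\end{itemize}

\subsubsection{Energy conditions}

We now use the perturbation
\[
w=-2f\Phi P+\chi(s/\ell)\,(\gvac-g-2f\beta P),
\]
with $\Phi$ translated along with $\rho_0$. In the cavity, $g+w=\gvac$. By
(i) and (iii), the second term of $w$ obeys the bounds \eqref{eq:w1}
multiplied by $f$, again with constants independent of $K$ and $b$. After
enlarging the constants of \ref{app:kerr}, all its estimates hold with
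$\mu$ replaced by $f\mu$.

Time dependence adds to \eqref{eq:basic} terms containing
$\partial_t(f\Phi)$ and $\partial\partial_t(f\Phi)$. Since $f'$ and $f''$
are $O(f)$, equations \eqref{eq:phi1} and \eqref{eq:phi2} bound these by
$O(\nu/\ell)f\mu$ outside the cavity. For small $\nu$, the Einstein tensor
of $g_\delta+\mathcal S^*w$ is therefore nearly dust. As $t\to\pm\infty$,
$f$ and $w$ tend to zero.

\subsubsection{The worldline}

Freezing $r_0$ and $f$ at their current values makes $\tilde g$
stationary. Let the vessel stay at $s=0$ with the angular velocity of the
circular geodesic of this frozen metric. That angular velocity is a simple
root of $\partial_\rho\Theta_{ij}u^iu^j=0$, because
$\det\partial_\rho\Theta<0$. It thus depends smoothly on $r_0$ and $f$.

At $s=0$, the difference $\gin-g$ and its first derivatives are
$O(\beta)$ when the parameters are frozen. The Riemann tensor is affine in
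the second derivatives of the metric. Since $g$ and $\gin$ are vacuum
metrics, $\mathrm{Ric}[\tilde g]=O((1-f)\beta+\nu)$ at $s=0$. By (i) and
(ii),
\begin{equation}\label{eq:riem}
\mathrm{Riem}[\gvac]=(1-f)\,\mathrm{Riem}[g]+f\,\mathrm{Riem}[\gin]
+O\big((1-f)\beta+\nu\big)\qquad\text{at }s=0 .
\end{equation}

For $|y|\le2T$, the frozen metric is within $O(e^{-T})$ of $\gin$, and
$r_0\ge r_*$. Taking $T$ large and $\nu$ small, depending on $r_*$ and
$\eta$, makes the worldline timelike and brings $\Gamma$ and $\E$ as close
to \eqref{eq:cavity} as we wish. For $|y|\le T/2$ we also have
$r_0=r_*+O(e^{-T/2})$, and this interval lasts a time $T/\nu$.

For $|y|\ge2T$, the four-velocity is within $O(\beta+e^{-T}+\nu)$ of that
of the marginally bound Kerr orbit. By \eqref{eq:riem}, and up to an error
of the same size, $r_0^3\E$ is then a convex combination of
$\diag(-5,4,1)$ and $\diag(-1,0,1)$.

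At all times the connection at $s=0$ differs from that of the frozen
metric by $O(\nu)$, and the four-velocity changes at a rate $O(\nu)$. The
proper acceleration is therefore $O(\nu)$, with a constant depending on
$r_*$. Taking $\nu$ small proves Result~\ref{res:access}.

\end{document}
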